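\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Fl{\mathrm{Flux}}
\newcommand\Symp{\mathrm{Symp}}
\newcommand\Ham{\mathrm{Ham}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\Der{\mathfrak{D}}
\newcommand\cs{\mathrm{cs}}
\newcommand\Ob{\overline{\Omega}}
\def\co{\colon\thinspace}

\title{Extended flux maps in higher dimensions and a contracted Johnson cocycle}
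\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day built extended flux maps on surfaces by correcting an area measurement with the contracted Johnson homomorphism. We carry out such a construction in all dimensions. It gives an extended flux map on every closed K\"ahler manifold whose real cohomology ring, together with its Chern classes, does not split off the cohomology of a circle. We then answer a question of McDuff by showing that extended flux maps need not exist. In every even dimension at least four there is a counterexample with trivial flux group, and also a complex projective one. Finally, we show that Day's hyperbolic construction works in genus two.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Write $\Symp$ for its symplectomorphism group, $\Symp_0$ for the identity component, and $H=\bigoplus_k H^k$ for its real cohomology ring. A symplectic isotopy $\phi_t$ generated by vector fields $X_t$ has flux $\int_0^1[\iota_{X_t}\omega]\,dt\in H^1$. The fluxes of loops form the \emph{flux group} $\Gamma$, and there results a surjective homomorphism
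\[\Fl\co\Symp_0\to H^1/\Gamma\]
whose kernel is the Hamiltonian group $\Ham$; see \cite[Chapter~10]{ms}.

We let $\Symp$ act on forms and on cohomology by $\phi\cdot\alpha=(\phi^{-1})^*\alpha$. A map $F$ from a group to a module is a \emph{crossed homomorphism} if $F(\phi\psi)=F(\phi)+\phi\cdot F(\psi)$. An \emph{extended flux map} is a crossed homomorphism $\Symp\to H^1/\Gamma$ that restricts to $\Fl$.

Kotschick--Morita \cite{km} showed that these exist on surfaces, and whenever $[\omega]$ is a multiple of $c_1$. K\c{e}dra--Kotschick--Morita \cite{kkm} showed that the flux of a volume form extends when a characteristic number is nonzero. With the hard Lefschetz theorem, their method covers K\"ahler manifolds that have a nonzero Chern number. McDuff \cite{mcd} extended the flux on every $M$ modulo the rational periods of $\omega$, and asked whether an extended flux map always exists \cite[\S1.1]{mcd}. We know of no earlier answer.

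On a surface of genus $g\geq2$ and area $g$, Day \cite{day} found the topological correction that turns an area measurement into an extended flux map. His Theorem~1 says that on based symplectomorphisms acting trivially on homology, the area difference map and an extended flux map differ by $g/(g-1)$ times the contracted Johnson homomorphism. His Corollary~3 uses this to construct extended flux maps, and his Theorem~4 gives a hyperbolic construction for $g\geq3$. (We number the results of \cite{day} and \cite{mcd} as in their arXiv versions.) In this paper we extend Day's Theorem~1 and the resulting construction to all dimensions, show that the new hypotheses cannot be dropped, and remove the genus restriction from his Theorem~4.

\subsection{Summary of the construction}
Let $c_k\in H^{2k}$ be the Chern classes of $M$. Let $\Der$ be the space of derivations $D\co H\to H$ of degree $-1$ with $Dc_k=0$ for all $k$, and put
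\[W=\{D[\omega]: D\in\Der\}\subset H^1.\]
This subspace is $\Symp$--invariant, and it is determined by the cohomology ring and the classes $[\omega]$, $c_k$.

Choose closed forms $s(x)$ representing the classes $x\in H$, linearly in $x$ and with $s([\omega])=\omega$. A \emph{primitive} for $\phi\in\Symp$ is a linear map $b$ with $db=s-\phi\cdot s$. In Section~\ref{ss:cocycle} we define a \emph{Johnson cocycle} $\tau(\phi,b)$, with values in a finite-dimensional vector space. It measures how far $b$ is from respecting products and Chern forms. In Section~\ref{ss:contraction} we define \emph{contractions}, which are certain equivariant linear maps $\Phi$ from that space to $\Hom^{-1}(H,H)/\Der$. Here $\Hom^{-1}$ denotes linear maps of degree $-1$.

\begin{maintheorem}\label{mt:construct}
We always have $\Gamma\subset W$. Let $G$ be a group with $\Symp_0\subset G\subset\Symp$, and suppose that either
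\begin{enumerate}
\item[(i)] $\omega$ is a K\"ahler form, or
\item[(ii)] $G$ acts semisimply (for instance, trivially) on $H$.
\end{enumerate}
Then there is a contraction $\Phi$ for $G$, and
\[F(\phi)=b([\omega])-\Phi\big(\tau(\phi,b)\big)([\omega])\]
is a crossed homomorphism $G\to H^1/W$. It does not depend on the primitive $b$, and it agrees with $\Fl$ modulo $W$ on $\Symp_0$.
\end{maintheorem}

\begin{maincorollary}\label{mc:kahler}
Let $(M,\omega)$ be a closed K\"ahler manifold. Then $\Gamma=0$ and $M$ has an extended flux map, unless there is an isomorphism of graded algebras $H\cong H^*(S^1;\R)\otimes R$ under which every Chern class lies in $R$.
\end{maincorollary}

In the exceptional case $R^{2n}=0$, so all Chern numbers vanish. Thus Corollary~\ref{mc:kahler} contains the K\"ahler cases of the results of \cite{km,kkm} on manifolds with a nonzero Chern number. It also applies beyond them, for example to the blow-up of an abelian threefold along two disjoint non-parallel elliptic curves (Section~\ref{ss:torusblowup}).

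\subsection{A comparison result}
Define $\ell\co H^1\to H_1(M;\R)=\Hom(H^1,\R)$ by
\[\ell(w)(x)=n\int_M x\,w\,[\omega]^{n-1}\Big/\int_M\omega^n.\]
We call $M$ \emph{Lefschetz} if $\ell$ is an isomorphism, as it is for K\"ahler manifolds.

Fix a basepoint $*$. Let $G_*$ be its stabilizer in $G$, and let $p$ be the quotient map from $G_*$ to its group of symplectic isotopy classes relative to $*$. In Section~\ref{ss:based} we define, on Lefschetz manifolds, an analogue $A\co G_*\to H^1$ of Day's area difference map. We also define a based Johnson cocycle $\tau_*$ on $p(G_*)$, and the part $\Phi_1$ of a contraction that acts on $H^1$.

\begin{maintheorem}\label{mt:compare}
Let $M$ be Lefschetz, and let $G$ and $\Phi$ be as in Theorem~\ref{mt:construct}. There is a crossed homomorphism $F'\co G\to H^1/W$, agreeing with $\Fl$ modulo $W$ on $\Symp_0$, such that
\[(A-F')|_{G_*}=\ell^{-1}\circ\Phi_1\circ\tau_*\circ p\pmod W.\]
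On the endpoint of a symplectic isotopy that carries $*$ around a loop in the class $a\in H_1(M;\R)$, both sides equal $-\ell^{-1}(a)$.
\end{maintheorem}

For a surface of genus at least two we have $W=0$. Up to sign conventions, this is then the formula of Day's Theorem~1 and the first half of his Corollary~3; see Remark~\ref{re:surface}.

\subsection{Manifolds with no extended flux map}
Every closed surface has an extended flux map. The next theorem shows that this fails in every higher dimension.

\begin{maintheorem}\label{mt:counter}
There are closed symplectic $2n$--manifolds of each of the following kinds that have no extended flux map.
\begin{enumerate}
\item[(a)] For each $n\geq2$, a small one-point blow-up of the product of the Kodaira--Thurston manifold with $T^{2n-4}$. It has $\Gamma=0$ and nonzero Euler characteristic. Moreover, it has symplectomorphisms $u,v$ acting trivially on $H$ with $[u,v]\in\Symp_0\setminus\Ham$.
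\item[(b)] For each $n\geq2$, a complex projective manifold with a K\"ahler form.
\item[(c)] For each $n\geq3$, a Lefschetz manifold with $W=0$. It is diffeomorphic to a complex projective manifold on which every K\"ahler form does have an extended flux map.
\end{enumerate}
\end{maintheorem}

Part (a) also refutes the possibility, raised in \cite[Remark~1.14]{mcd}, that a product of commutators of maps acting trivially on $H^1$ is Hamiltonian whenever it lies in $\Symp_0$. Parts (b) and (a) show that $W$ cannot be replaced by $\Gamma$ in cases (i) and (ii) of Theorem~\ref{mt:construct}, respectively. Part (c) shows that ``K\"ahler'' cannot be weakened to ``Lefschetz'' in Theorem~\ref{mt:construct} or Corollary~\ref{mc:kahler}. We do not know whether every K\"ahler manifold with $\Gamma=0$ has an extended flux map.

\subsection{The hyperbolic construction in genus two}
Let $\Sigma$ be a closed surface with a hyperbolic metric $h$ whose area form is a positive multiple of $\omega$. We recall Day's symmetric symplectic Dehn twists in Section~\ref{se:hyp}.

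\begin{maintheorem}\label{mt:hyp}
Let $\Sigma$ have any genus $g\geq2$. Represent each mapping class by a product of symmetric symplectic Dehn twists about simple closed $h$--geodesics and their inverses. The resulting map $\Mod(\Sigma)\to\Symp/\Ham$ is a homomorphism, is a section of the projection, and depends only on $h$.
\end{maintheorem}

A remark in \cite[\S5.1]{day} asserts that the key step fails for $g=2$; we explain the discrepancy in Remark~\ref{re:genus2}. The mechanism of our proof is not new. It is that of Seidel's monotone symplectomorphisms \cite{seidel}, which also gives the action of the mapping class group on the Fukaya category used in \cite{as}.

\subsection{Layout of the paper}
Section~\ref{se:prelim} collects conventions and standard facts. Theorem~\ref{mt:construct} and Corollary~\ref{mc:kahler} are proved in Section~\ref{se:construct}, and Theorem~\ref{mt:compare} in Section~\ref{se:diff}. Section~\ref{se:counter} contains the examples of Theorem~\ref{mt:counter}. Section~\ref{se:hyp}, which is independent of the others, proves Theorem~\ref{mt:hyp}.

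\section{Preliminaries and Conventions}\label{se:prelim}
Cohomology has real coefficients, circles are $\R/\Z$, and isotopies are smooth and start at the identity. We write $\Ob^k=\Omega^k(M)/d\Omega^{k-1}(M)$ and regard $H^k$ as the kernel of $d$ on $\Ob^k$. The symbol $\equiv$ means equality modulo exact forms. Groups act on spaces of linear maps by $(\phi\cdot f)(x)=\phi\cdot f(\phi^{-1}\cdot x)$. If $\phi_t$ is generated by $X_t$ and $\alpha_t=\phi_t\cdot\alpha$, then
\begin{equation}\label{eq:cartan}
\dot\alpha_t=-d\iota_{X_t}\alpha_t-\iota_{X_t}d\alpha_t.
\end{equation}
The zero set of a crossed homomorphism is a subgroup, which we call its kernel.

\subsection{Chern forms}
Let $\nu$ be a pair consisting of a compatible complex structure on $TM$ and a unitary connection, and let $\gamma_k(\nu)$ be its $k$th Chern form. Given two such pairs $\nu,\nu'$, choose a pair $\hat\nu$ on the pullback of $TM$ to $M\times[0,1]$ that restricts to them at the ends, and set
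\[\cs_k(\nu,\nu')=-\int_0^1\iota_{\partial_t}\gamma_k(\hat\nu)\,dt\in\Ob^{2k-1}.\]
Any two choices of $\hat\nu$ are homotopic relative to the ends, so Stokes's theorem shows that this is well defined. It is $\Symp$--equivariant, and
\[d\,\cs_k(\nu,\nu')=\gamma_k(\nu)-\gamma_k(\nu'),\qquad
\cs_k(\nu,\nu')+\cs_k(\nu',\nu'')=\cs_k(\nu,\nu'').\]
For a symplectic isotopy we may take $\hat\nu$ to be the pullback of $\nu$ under $(y,t)\mapsto\phi_t^{-1}(y)$. This gives
\begin{equation}\label{eq:cs}
\cs_k(\nu,\phi_t\cdot\nu)=\int_0^t\iota_{X_r}\big(\phi_r\cdot\gamma_k(\nu)\big)\,dr.
\end{equation}

\subsection{Derivations}
Derivations are a classical tool for bounding flux groups; see \cite{lmp,kedra}.

\begin{lemma}\label{le:der}
Every derivation $D$ of $H$ of degree $-1$ satisfies $D|_{H^1}=\ell(D[\omega])$. If $M$ is Lefschetz and $W\neq0$, then $H\cong H^*(S^1)\otimes R$ with every $c_k$ in $R$.
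\end{lemma}

\begin{proof}
For $x\in H^1$ we have $x[\omega]^n=0$. Applying $D$ gives $D(x)[\omega]^n=n\,x\,D([\omega])[\omega]^{n-1}$, which is the first statement.

Under the hypotheses of the second, there are therefore $D\in\Der$ and $x\in H^1$ with $Dx=1$. Since $D^2$ is an even derivation, $D'=D-xD^2$ lies in $\Der$. We have $D'x=1$, and
\[D'D'y=(D^2y-xD^3y)-D^2y+xD^3y=0.\]
Let $R$ be the subalgebra $\ker D'$. It contains each $c_k$. The identity $y=D'(xy)+xD'y$ shows that $H=R+xR$. If $r+xr'=0$ with $r,r'\in R$, applying $D'$ gives $r'=0$. So $H=\bigwedge(x)\otimes R$.
\end{proof}

\subsection{Contractions}\label{ss:contraction}
Put
\[C^1=\Hom^{-1}(H,H),\qquad C^2=\Hom^{-1}(H\otimes H,H)\oplus\bigoplus_{k=1}^nH^{2k-1}.\]
Define $\partial\co C^1\to C^2$ by letting $\partial e$ have first component
\[x\otimes y\mapsto e(x)y+(-1)^{|x|}x\,e(y)-e(xy)\]
and remaining components $e(c_1),\dots,e(c_n)$. Then $\ker\partial=\Der$. Let $\mathcal A$ be the group of graded algebra automorphisms of $H$ that fix $[\omega]$ and every $c_k$. The group $\Symp$ acts on $H$ through $\mathcal A$, and $\partial$ is $\mathcal A$--equivariant.

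\begin{definition}
A \emph{contraction} for $G\subset\Symp$ is a $G$--equivariant linear map $\Phi\co C^2\to C^1/\Der$ such that $\Phi(\partial e)=e+\Der$ for all $e\in C^1$.
\end{definition}

The Hodge-theoretic part of the next lemma is the Chern class version of a reductivity theorem of Hain \cite{hain}.

\begin{lemma}\label{le:contraction}
Under hypothesis (i) or (ii) of Theorem~\ref{mt:construct}, there is a contraction for $G$.
\end{lemma}

\begin{proof}
Suppose $\omega$ is K\"ahler. We first show that $\mathcal A$ acts semisimply on $H$. Write $H=\bigoplus[\omega]^jP^k$, where $P^k$ is primitive cohomology and $0\leq j\leq n-k$. Define a bilinear form $Q$ by making these summands orthogonal and setting
\[Q([\omega]^jx,[\omega]^jy)=(-1)^{k(k-1)/2}\int_Mxy[\omega]^{n-k},\qquad x,y\in P^k.\]
It is $\mathcal A$--invariant. The Weil operator $I$, which acts on classes of type $(a,b)$ by $i^{a-b}$, is a real algebra automorphism fixing $[\omega]$ and the $c_k$. So $I\in\mathcal A$. The Hodge--Riemann relations say that $Q(Ix,x)>0$ for $x\neq0$; see \cite[Chapter~6]{voisin}. Hence $Q$ is nondegenerate on any $\mathcal A$--invariant subspace $U$, and $\{y:Q(U,y)=0\}$ is an invariant complement to $U$.

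So in both cases $G$ acts through a group, $\mathcal A$ or $G$ itself, that acts semisimply on $H$. By a theorem of Chevalley, tensor products of finite-dimensional semisimple representations of any group in characteristic zero are semisimple; see \cite{serre}. Thus $C^2$ is semisimple for that group. Project $C^2$ equivariantly onto $\partial C^1$, and then apply the inverse of the isomorphism $C^1/\Der\to\partial C^1$.
\end{proof}

\subsection{Symplectic bundles}
A \emph{symplectic bundle} is a smooth bundle $P\to B$ with fibre $M$ and structure group $\Symp$. By Moser's theorem, a smooth family of symplectic forms on the closed fibres of a smooth bundle defines such a structure if its cohomology class is locally constant. We call $P$ \emph{obstructed} if $[\omega]$ is not the restriction of a class in $H^2(P)$. The following is a case of the relation between bundles and extended flux maps found in \cite{kkm} and \cite[Corollary~1.12]{mcd}.

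\begin{lemma}\label{le:bundle}
Suppose that $\Gamma=0$ and that $P\to T^2$ is an obstructed symplectic bundle with fibre $M$. If $u,v\in\Symp$ represent the monodromies along the standard generators, then $[u,v]\in\Symp_0\setminus\Ham$. Moreover, $M$ has no extended flux map.
\end{lemma}

\begin{proof}
The complement of an open disk in $T^2$ retracts to a wedge of two circles. Over this complement, $P$ is therefore isomorphic to the flat bundle with holonomies $u,v$, and $\omega$ defines a closed $2$--form $\Omega$ there. Trivializing $P$ over the closed disk gives a symplectic isotopy $\phi_t$ ending at $[u,v]$. In this trivialization, the restriction of $\Omega$ to $M\times S^1$ is the pullback of $\omega$ under $(y,t)\mapsto\phi_t(y)$. Its class is $[\omega]+[dt]\wedge\Fl([u,v])$. If $[u,v]$ were Hamiltonian, this class would extend over $M\times D^2$. The Mayer--Vietoris sequence would then show that $P$ is not obstructed.

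Suppose $F$ is an extended flux map. Since $\Fl$ is surjective, we may multiply $u$ and $v$ by elements of $\Symp_0$ so that both lie in $\ker F$. Then $[u,v]\in\ker F\cap\Symp_0=\Ham$, contrary to the first statement.
\end{proof}

We will blow up bundles fibrewise. Let $P\to B$ be a symplectic bundle over a closed manifold. Let $Z_1,\dots,Z_r\subset P$ be disjoint subbundles with closed connected fibres of codimension at least four. Let $J$ be a fibrewise almost complex structure taming $\omega$. Assume that near each $Z_i$ there are fibrewise $J$--holomorphic coordinates, depending smoothly on the point of $B$, in which $Z_i$ is a coordinate subspace. Blowing up the fibres gives a smooth bundle $\widetilde P\to B$ and a map $\beta\co\widetilde P\to P$. Let $E_i\in H^2(\widetilde P)$ be dual to the $i$th exceptional divisor.

\begin{lemma}\label{le:blowup}
For all small $\epsilon>0$, the bundle $\widetilde P$ is a symplectic bundle with fibre class $\beta^*[\omega]-\epsilon\sum_iE_i$. If $P$ is obstructed, so is $\widetilde P$.
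\end{lemma}

\begin{proof}
This is the usual blow-up construction, with parameters. Consider the line bundle of minus the exceptional divisor. Give it a Hermitian metric that is the standard metric of $\mathcal O(1)$ on each projective space contracted by $\beta$, and is flat outside a small neighborhood of the divisor. Its fibrewise Chern form $\zeta$ represents $-\sum E_i$. For a nonzero vertical vector $V$ we have $\beta^*\omega(V,JV)\geq0$. Equality holds only if $d\beta(V)=0$, and then $\zeta(V,JV)>0$. By compactness, $\beta^*\omega+\epsilon\zeta$ tames $J$ on every fibre for small $\epsilon$. Its class is locally constant, which proves the first statement.

We have $H^2(\widetilde P)=\beta^*H^2(P)\oplus\bigoplus_i\R E_i$, and likewise for a fibre, with $\beta^*$ injective. So if $\beta^*a+\sum\lambda_iE_i$ restricts to the fibre class, then $a$ restricts to $[\omega]$.
\end{proof}

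\section{Construction of extended flux maps}\label{se:construct}
\subsection{The Johnson cocycle}\label{ss:cocycle}
Fix a graded linear map $s$ from $H$ to closed forms, with $[s(x)]=x$ and $s([\omega])=\omega$. Fix a pair $\nu$ as above and write $\gamma_k=\gamma_k(\nu)$. Choose a linear map $m\co H\otimes H\to\Omega^*(M)$ of degree $-1$ and forms $\eta_k$ with
\[dm(x,y)=s(x)\wedge s(y)-s(xy),\qquad d\eta_k=\gamma_k-s(c_k).\]

A \emph{primitive} for $\phi\in\Symp$ is a linear map $b\co H\to\Ob$ of degree $-1$ with $db=s-\phi\cdot s$. Primitives exist because $s(x)$ and $(\phi\cdot s)(x)$ both represent $x$. Two primitives for $\phi$ differ by an element of $C^1$. The pairs $(\phi,b)$ with $\phi\in G$ form a group $\widetilde G$ under
\[(\phi,b)(\psi,b')=(\phi\psi,\;b+\phi\cdot b').\]
An isotopy $\phi_t$ acts trivially on $H$. By (\ref{eq:cartan}), it gives $\phi_t$ the \emph{isotopy primitive}
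\[b_t=\int_0^t\iota_{X_r}(\phi_r\cdot s)\,dr.\]

For any linear map $\sigma$ from $H$ to closed forms of degree $0$, and any linear $b\co H\to\Ob$ of degree $-1$, put
\[q(\sigma,b)(x,y)=b(x)\wedge(\sigma-db)(y)+(-1)^{|x|}\sigma(x)\wedge b(y)-b(xy)\in\Ob.\]

\begin{definition}
The \emph{Johnson cocycle} is $\tau=(\tau_0,\tau_1,\dots,\tau_n)$, where
\begin{align*}
\tau_0(\phi,b)&=q(s,b)-(m-\phi\cdot m),\\
\tau_k(\phi,b)&=b(c_k)+(\eta_k-\phi\cdot\eta_k)-\cs_k(\nu,\phi\cdot\nu)\qquad(1\leq k\leq n).
\end{align*}
\end{definition}

\begin{remark}\label{re:johnson}
Suppose $\phi$ acts trivially on $H$. Then $b$ extends each $s(x)$ to a closed form on the mapping torus of $\phi$. The component $\tau_0$ records the failure of these extensions to be multiplicative in cohomology. On a surface this is Johnson's definition of his homomorphism by cup products in the mapping torus \cite{johnson}. The components $\tau_k$ are modelled on Sullivan's distortion of characteristic classes \cite{sullivan}. Related invariants of simply connected manifolds are studied in \cite{hain}. We will not use these interpretations.
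\end{remark}

\begin{proposition}\label{pr:tau}
The map $\tau$ is a crossed homomorphism $\widetilde G\to C^2$. It satisfies $\tau(\phi,b+e)=\tau(\phi,b)+\partial e$ for $e\in C^1$, and it vanishes on isotopy primitives.
\end{proposition}

We prove this in three claims.

\begin{claim}
We have $\tau(\phi,b)\in C^2$, and $\tau(\phi,b+e)=\tau(\phi,b)+\partial e$.
\end{claim}

\begin{proof}
Write $s'=\phi\cdot s=s-db$. Then
\begin{align*}
dq(s,b)(x,y)&=(s-s')(x)\wedge s'(y)+s(x)\wedge(s-s')(y)-(s-s')(xy)\\
&=\big(s(x)\wedge s(y)-s(xy)\big)-\big(s'(x)\wedge s'(y)-s'(xy)\big).
\end{align*}
This is $d(m-\phi\cdot m)(x,y)$, so $\tau_0$ takes values in $H$. Since $\phi$ fixes $c_k$, the first two terms of $\tau_k$ together have differential $\gamma_k-\phi\cdot\gamma_k$, as does $\cs_k(\nu,\phi\cdot\nu)$. So $\tau_k\in H^{2k-1}$. The last statement follows from the formulas, since $de=0$ and both $s$ and $s'$ represent the identity of $H$.
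\end{proof}

\begin{claim}
The map $\tau$ is a crossed homomorphism.
\end{claim}

\begin{proof}
Each of the three terms of $\tau_k$ is a crossed homomorphism into $\Ob$, and so is $m-\phi\cdot m$ into $\Hom^{-1}(H\otimes H,\Ob)$. It remains to treat $q$. Choose forms representing the values of two maps $b,b''$. Expanding the definition gives
\begin{align*}
\big(q(s,b+b'')&-q(s,b)-q(s-db,b'')\big)(x,y)\\
&=-b(x)\wedge db''(y)+(-1)^{|x|}db(x)\wedge b''(y)\\
&=(-1)^{|x|}d\big(b(x)\wedge b''(y)\big)\equiv0.
\end{align*}
For $(\phi,b),(\psi,b')\in\widetilde G$, take $b''=\phi\cdot b'$. Since $\phi$ acts on $H$ by an algebra automorphism, $q(s-db,b'')=q(\phi\cdot s,\phi\cdot b')=\phi\cdot q(s,b')$.
\end{proof}

\begin{claim}
If $b_t$ is the isotopy primitive of $\phi_t$, then $\tau(\phi_t,b_t)=0$.
\end{claim}

\begin{proof}
This holds at $t=0$, so we differentiate. Write $s_t=\phi_t\cdot s$ and $m_t=\phi_t\cdot m$. Then $\dot b_t=\iota_{X_t}s_t$ and $s=s_t+db_t$. Since $\iota_{X_t}$ is a derivation,
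\[\iota_{X_t}dm_t(x,y)=\dot b_t(x)\wedge s_t(y)+(-1)^{|x|}s_t(x)\wedge\dot b_t(y)-\dot b_t(xy).\]
Therefore
\[\frac{d}{dt}q(s,b_t)(x,y)=\iota_{X_t}dm_t(x,y)+(-1)^{|x|}d\big(b_t(x)\wedge\dot b_t(y)\big).\]
By (\ref{eq:cartan}) we have $\dot m_t\equiv-\iota_{X_t}dm_t$, so $\tau_0=q(s,b_t)-m+m_t$ is constant. By (\ref{eq:cartan}) and (\ref{eq:cs}),
\[\frac{d}{dt}\tau_k(\phi_t,b_t)\equiv\iota_{X_t}\Big(\phi_t\cdot\big(s(c_k)+d\eta_k-\gamma_k\big)\Big)=0.\qedhere\]
\end{proof}

\subsection{Contracting the cocycle}
\begin{proof}[Proof of Theorem~\ref{mt:construct}]
Every $\phi\in\Symp$ fixes $[\omega]$ and $s([\omega])=\omega$. So $b([\omega])$ is closed for every primitive $b$, and $(\phi,b)\mapsto b([\omega])$ is a crossed homomorphism $\widetilde G\to H^1$. For an isotopy primitive, $b_1([\omega])$ is the flux of the isotopy.

If $\phi_t$ is a loop, then $b_1\in C^1$. Proposition~\ref{pr:tau} gives $\partial b_1=\tau(\mathrm{id},b_1)=0$, so $b_1\in\Der$. The flux of the loop thus lies in $W$, and $\Gamma\subset W$.

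Now let $\Phi$ be a contraction, which exists by Lemma~\ref{le:contraction}. Evaluation at $[\omega]$ is an equivariant map $C^1/\Der\to H^1/W$. So both terms of $F$ are crossed homomorphisms $\widetilde G\to H^1/W$. Replacing $b$ by $b+e$ adds $e([\omega])$ to each term. Hence $F$ descends to $G$. For $\phi\in\Symp_0$ we compute $F(\phi)$ with an isotopy primitive. The second term then vanishes, and the first is the flux.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc:kahler}]
If there is no such splitting, then $W=0$ by Lemma~\ref{le:der}. Apply Theorem~\ref{mt:construct} with $G=\Symp$.
\end{proof}

\section{The difference theorem}\label{se:diff}
\subsection{The basepoint-preserving maps}\label{ss:based}
In this section $M$ is Lefschetz. For $x\in H^1$, the value $b(x)$ of a primitive is a function. Define $\mu(b)\in H_1(M;\R)$ by
\[\mu(b)(x)=\int_Mb(x)\,\omega^n\Big/\int_M\omega^n.\]
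Since $G$ preserves $\omega^n$, this is a crossed homomorphism on $\widetilde G$. It is a version of the mass flow homomorphism \cite{fathi}.

For $\phi\in G_*$, call a primitive $b$ \emph{based} if $b(x)(*)=0$ for all $x\in H^1$. The pairs $(\phi,b)$ with $b$ based form a subgroup of $\widetilde G$ that maps onto $G_*$. Two based primitives for $\phi$ differ by an element of $C^1_*=\{e\in C^1:e|_{H^1}=0\}$. So the following are well-defined crossed homomorphisms on $G_*$.

\begin{definition}
For $\phi\in G_*$ with based primitive $b$, the \emph{volume difference map} and the \emph{based Johnson cocycle} are
\[A(\phi)=\ell^{-1}\mu(b)\in H^1,\qquad\tau_*(\phi)=\tau(\phi,b)\in C^2/\partial C^1_*.\]
\end{definition}

The primitive of an isotopy that fixes $*$ is based. By Proposition~\ref{pr:tau}, $\tau_*$ therefore factors through $p$, and we use the same name for the induced map. By Lemma~\ref{le:der}, restriction to $H^1$ sends $\Der$ onto $\ell(W)$. So $\Phi$ induces an equivariant map
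\[\Phi_1\co C^2\to H_1(M;\R)/\ell(W),\qquad\Phi_1(z)=\Phi(z)|_{H^1}.\]
It satisfies $\Phi_1(\partial e)=e|_{H^1}$, and in particular it vanishes on $\partial C^1_*$.

\subsection{The comparison}
\begin{proof}[Proof of Theorem~\ref{mt:compare}]
Define
\[F'(\phi)=\ell^{-1}\big(\mu(b)-\Phi_1\tau(\phi,b)\big)\in H^1/W.\]
Replacing $b$ by $b+e$ adds $e|_{H^1}$ to both terms in the parentheses. So $F'$ is a well-defined crossed homomorphism on $G$. Computing it with a based primitive gives the stated formula for $A-F'$.

For a $1$--form $\alpha$ and a vector field $X$, contracting the identity $\alpha\wedge\omega^n=0$ gives
\[\alpha(X)\,\omega^n=n\,\alpha\wedge\iota_X\omega\wedge\omega^{n-1}.\]
Apply this to $\alpha=\phi_t\cdot s(x)$ and $X=X_t$, and integrate over $M$ and $t$. We find that $\mu(b_1)$ is $\ell$ of the flux of the isotopy. Since $\tau(\phi_1,b_1)=0$, the map $F'$ agrees with $\Fl$ modulo $W$ on $\Symp_0$.

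Finally, suppose that $t\mapsto\phi_t(*)$ is a loop in the class $a$. The map $(t,r)\mapsto\phi_t^{-1}\phi_r(*)$ is constant on the diagonal, so the loop $t\mapsto\phi_t^{-1}(*)$ has class $-a$. For $x\in H^1$ we get
\[b_1(x)(*)=-\int_0^1s(x)\Big(\frac{d}{dt}\phi_t^{-1}(*)\Big)\,dt=\langle x,a\rangle.\]
Choose $e\in C^1$ with $e|_{H^1}=a$. Then $b_1-e$ is based, so $\tau_*(\phi_1)=-\partial e$ and $\Phi_1\tau_*(\phi_1)=-a$.
\end{proof}

\begin{remark}\label{re:surface}
Let $M$ be a surface of genus $g\geq2$. Replace the forms $s(x)$ by dual $1$--cycles that avoid $*$. A based primitive then becomes the multiplicity function of a $2$--chain that avoids $*$ and is bounded by a reference cycle and the image of another. So $A$ is the de~Rham form of Day's area difference map. When the area is $g$, the class $\ell^{-1}(a)$ is $\pm g$ times the Poincar\'e dual of $a$. Johnson's contraction takes the value $(g-1)a$ on the point-pushing map along $a$, and this accounts for Day's constant $g/(g-1)$.
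\end{remark}

\section{Manifolds with no extended flux map}\label{se:counter}
We prove the three parts of Theorem~\ref{mt:counter} in turn. Throughout, $B=T^2$ has coordinates $\theta_1,\theta_2$, and $N\to B$ is the principal circle bundle with Euler class $[d\theta_1\wedge d\theta_2]$. Its fibre is null-homologous in $N$. Obstructed torus bundles are well known; see \cite{kahn}. The point of parts (a) and (c) is to find obstructed bundles containing subbundles whose blow-up kills the flux group.

\subsection{A blow-up of the Kodaira--Thurston manifold}
\begin{proof}[Proof of Theorem~\ref{mt:counter}(a)]
Let $L\to T^2_{x,y}\times B$ be a principal circle bundle with a connection form $\alpha$ satisfying
\[d\alpha=dx\wedge dy-d\theta_1\wedge d\theta_2.\]
Let $P=L\times S^1_z\times T^{2n-4}$, regarded as a bundle over $B$. With $\omega_T$ the standard form on $T^{2n-4}$, put
\[\Omega=dx\wedge\alpha+dy\wedge dz+\omega_T.\]
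This is nondegenerate on the fibres, and $d\Omega=dx\wedge d\theta_1\wedge d\theta_2$ vanishes over every arc in $B$. So $P$ is a symplectic bundle. Its fibre $M_0$ is the product of the Kodaira--Thurston manifold with $T^{2n-4}$.

The bundle $P$ is obstructed. Indeed, the part of $L$ over $\{y=0\}$ is diffeomorphic, as a bundle over $B$, to $S^1_x\times N$. The product of $S^1_x$ with a fibre of $N$ gives a torus in $M_0$ that has area $\pm1$ and is null-homologous in $P$.

The Euler class of $L$ vanishes on the graph $(x,y)=(\theta_1,\theta_2)$, so $P\to B$ has a section $Z$. A fibrewise exponential map identifies a neighborhood of $Z$ with a neighborhood of zero in the vertical tangent bundle along $Z$. A compatible complex structure on this vector bundle then tames $\Omega$ near $Z$. Since taming structures form a contractible space at each point, it extends to a taming $J$ on all fibres. Lemma~\ref{le:blowup} gives an obstructed bundle $\widetilde P\to B$ whose fibre $M$ is a one-point blow-up of $M_0$. We have $\chi(M)=n-1\neq0$.

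Next we show that $\Gamma=0$, by an argument of the kind used in \cite{kedra}. Let $\phi_t$ be a loop in $\Symp$ and $\gamma$ a loop in $M$. Up to sign, the flux of $\phi_t$ on $\gamma$ is the area of the torus $K(r,t)=\phi_t(\gamma(r))$. Gottlieb \cite{gottlieb} proved that on a finite connected complex with $\chi\neq0$, the track of a point under a homotopy from the identity to itself is null-homotopic. So $K$ factors up to homotopy through $S^2\vee S^1$, and its class $[K]\in H_2(M;\R)$ is spherical. As $M_0$ is aspherical, $\beta_*[K]=0$. Hence $[K]$ is a multiple of the class of a line in the exceptional divisor, on which $c_1$ takes the value $n-1$. On the other hand, $d\phi_t$ identifies $K^*TM$ with the pullback of a symplectic vector bundle on a circle, so $\langle c_1,[K]\rangle=0$. Thus $[K]=0$, and $\Gamma=0$.

Lemma~\ref{le:bundle} now shows that $M$ has no extended flux map and that the monodromies satisfy $[u,v]\in\Symp_0\setminus\Ham$. Over either coordinate circle of $B$, the Euler class of $L$ is $[dx\wedge dy]$, so $P$ is smoothly a product there. The monodromy of $P$ therefore acts trivially on $H^*(M_0)$. The ring $H^*(M)$ is generated by $\beta^*H^*(M_0)$ and the exceptional class, which extends over $\widetilde P$. So $u$ and $v$ act trivially on it.
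\end{proof}

\subsection{A projective example}
\begin{proof}[Proof of Theorem~\ref{mt:counter}(b)]
Let $\Sigma_2$ be a complex curve of genus two. Its fundamental group surjects onto a free group of rank two, and hence onto the quaternion group $Q_8$. Let $C\to\Sigma_2$ be the corresponding unramified cover. Let $z\in Q_8$ be the central involution, which is a commutator. The group $Q_8$ acts freely on $Y=C\times\Sigma_2^{\,n-2}$ through the first factor. Give $Y$ an invariant K\"ahler form, and give $T=\C/(\Z+i\Z)$ the flat form of area one. Put
\[M=(Y\times T)\big/\big((y,w)\sim(zy,w+\tfrac12)\big).\]
This is a projective manifold, and the product form descends to a K\"ahler form $\omega$. The group $Q_8$ acts symplectically on $M$ through $Y$. Let $\gamma$ be the loop $r\mapsto[y_0,ir]$. Since $Y$ is connected, $Q_8$ fixes its homology class.

We claim that every element of $\Gamma$ takes an integer value on $\gamma$. The manifold $M$ is a $T$--bundle over $Y/\langle z\rangle$, which is a product of curves of genus at least two. So $M$ is aspherical, and the center of $\pi_1(M)$ lies in $\pi_1(T)$. The track of a point under a loop $\phi_t$ is central. Hence the torus $(r,t)\mapsto\phi_t(\gamma(r))$ has fundamental group mapping into $\pi_1(T)$, and it is homotopic to a map into a fibre. Its area is thus an integer, as claimed.

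If $F$ were an extended flux map, $\phi\mapsto F(\phi)(\gamma)$ would therefore be a homomorphism $Q_8\to\R/\Z$. It would vanish on the commutator $z$. But $z[y,w]=[y,w+\frac12]$, so $z$ is the time-$\frac12$ map of the symplectic flow $[y,w]\mapsto[y,w+t]$. This isotopy has flux $\frac12$ on $\gamma$, a contradiction.
\end{proof}

\subsection{Blow-ups of the six-torus}\label{ss:torusblowup}
Let $T_1,T_2\subset T^6$ be disjoint affine $2$--tori whose tangent planes $U_1,U_2\subset\R^6$ satisfy $U_1\cap U_2=0$. Let $M$ be a blow-up of $T^6$ along them.

\begin{lemma}\label{le:noder}
For $k\geq0$, every derivation $D$ of $H^*(M\times\C P^k)$ of degree $-1$ vanishes on $H^1$. So $W=0$ for every Lefschetz symplectic form on $M\times\C P^k$.
\end{lemma}

\begin{proof}
We have $H^1=\beta^*H^1(T^6)$. Suppose $x\in H^1$ vanishes on $U_i$. Then $x$ is exact near the $i$th exceptional divisor, so $xE_i=0$. Applying $D$ gives $D(x)E_i=x\,D(E_i)$. The right side lies in $\beta^*H^2(T^6)$ and $E_i$ does not, so $D(x)=0$. The annihilators of $U_1$ and $U_2$ span $H^1$, which proves the first statement. The second follows from Lemma~\ref{le:der}.
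\end{proof}

In particular, Theorem~\ref{mt:construct} gives an extended flux map for every K\"ahler form on the blow-up of an abelian threefold along two disjoint non-parallel elliptic curves. All Chern numbers of this threefold vanish: $c_3=0$, $c_1c_2=24\chi(\mathcal O)=0$, and $c_1^3=0$ because the normal bundles are trivial.

\begin{proof}[Proof of Theorem~\ref{mt:counter}(c)]
We begin with $n=3$. Let $\alpha_1$ be a connection form on $N$ with $d\alpha_1=d\theta_1\wedge d\theta_2$. Let $N'\to B\times S^1_{y_2}$ be a principal circle bundle with a connection form $\alpha_2$ satisfying $d\alpha_2=d\theta_1\wedge dy_2$. Put
\[P=(N\times_BN')\times T^3_{y_1,x_3,y_3},\qquad
\Omega=\alpha_1\wedge dy_1+\alpha_2\wedge dy_2+dx_3\wedge dy_3.\]
Since $d\Omega=d\theta_1\wedge d\theta_2\wedge dy_1$, this is a symplectic bundle over $B$. The forms $\alpha_1,dy_1,\alpha_2,dy_2,dx_3,dy_3$ restrict to a closed coframe on each fibre. Adding a constant multiple of $dy_2$ to $\alpha_2$ if necessary, we identify one fibre with $T^6$ so that $\alpha_i=dx_i$ and $\omega=\sum_i dx_i\wedge dy_i$.

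Over $\{y_2=0\}$ the bundle $N'$ is trivial; let $\sigma\co B\to N'$ be a section there. Over $\{y_2=\theta_2\}$ it has the same Euler class as $N$; let $j\co N\to N'|_{\{y_2=\theta_2\}}$ be an isomorphism of principal bundles over $B$. Define two embeddings $N\times S^1\to P$ by
\[(\xi,y_1)\mapsto(\xi,\sigma(\theta),y_1,0,0),\qquad
(\xi,y_1)\mapsto(\xi,j(\xi),y_1,y_1,\tfrac12),\]
where $\theta\in B$ lies under $\xi$. Their images $Z_1,Z_2$ are disjoint subbundles. In the frame dual to our coframe, their fibres are tori with the constant tangent planes
\[U_1=\langle\partial_{x_1},\partial_{y_1}\rangle,\qquad
U_2=\langle\partial_{x_1}+\partial_{x_2},\ \partial_{y_1}+\partial_{x_3}\rangle.\]
Both planes are symplectic, and $U_1\cap U_2=0$. The fibre of $Z_1$ has area $\pm1$ and is null-homologous in $Z_1\cong N\times S^1$. So $P$ is obstructed.

Near $Z_i$, take a compatible complex structure that is constant in the coframe and preserves $U_i$. Extend these to a compatible $J$ on all fibres. Local affine coordinates on the fibres supply the holomorphic coordinates needed for Lemma~\ref{le:blowup}. We obtain an obstructed bundle whose fibre $M$ is a blow-up of $T^6$ along two tori. As $\epsilon\to0$, the pairing $\int_Mxy[\omega]^2$ on $H^1(M)=H^1(T^6)$ tends to that of $T^6$. So $M$ is Lefschetz for small $\epsilon$. Lemma~\ref{le:noder} gives $W=0$, and hence $\Gamma=0$ by Theorem~\ref{mt:construct}. By Lemma~\ref{le:bundle}, $M$ has no extended flux map.

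It remains to find the projective structure. For $0\leq\delta\leq1$, the form $\omega_\delta=\omega+\delta\,dx_2\wedge dx_3$ is symplectic on $\R^6$ and on both $U_i$. The planes $\langle\partial_{x_1},\partial_{y_1}\rangle$ and $\langle\partial_{x_2},\partial_{x_3}\rangle$ are symplectic and orthogonal for $\omega_1$. So there is an $\omega_1$--compatible linear complex structure $J_1$ with $J_1\partial_{x_1}=\partial_{y_1}$ and $J_1\partial_{x_2}=\partial_{x_3}$. Since $\omega_1$ is integral, $(T^6,J_1)$ is an abelian threefold, and our two tori are elliptic curves in it.

The $\omega_\delta$--orthogonal complements of $U_i$ give a path of symplectic forms on $\R^6/U_i$. The complex structures induced there by $J$ and $J_1$ are compatible with the two ends of this path, so they are homotopic. Hence $M$ is diffeomorphic to the blow-up of $(T^6,J_1)$ along the two curves. By Lemma~\ref{le:noder} and Theorem~\ref{mt:construct}, every K\"ahler form on this projective threefold has an extended flux map.

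For $n>3$, multiply the bundle and the threefold by $\C P^{n-3}$. The bundle stays obstructed, its fibre stays Lefschetz, and Lemma~\ref{le:noder} still applies.
\end{proof}

\section{The hyperbolic construction in every genus}\label{se:hyp}
\subsection{The extended flux map of a hyperbolic metric}
Let $\Sigma$ have genus $g\geq2$, so that $\Gamma=0$, and write the area form of $h$ as $c\,\omega$. Let $\pi\co S\to\Sigma$ be the circle bundle of tangent directions. Let $\vartheta$ be its Levi-Civita connection form, with integral $2\pi$ on a fibre. Then $d\vartheta=c\,\pi^*\omega$. For an immersed closed curve $\gamma$ with tangent lift $\hat\gamma$, the integral $\int_{\hat\gamma}\vartheta$ is its total geodesic curvature.

Each $\phi\in\Symp$ acts on $S$ by its derivative $\hat\phi$, and $\vartheta-\hat\phi\cdot\vartheta$ is closed. The Euler class of $S$ is nonzero, so $\pi^*$ is an isomorphism on $H^1$. We may thus define a crossed homomorphism $F_h\co\Symp\to H^1$ by
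\[c\,\pi^*F_h(\phi)=[\vartheta-\hat\phi\cdot\vartheta].\]
Equation~(\ref{eq:cartan}), applied on $S$, shows that $F_h=\Fl$ on $\Symp_0$.

Following \cite[\S5.1]{day}, a \emph{symmetric symplectic Dehn twist} about a simple closed curve $a$ is a symplectic representative $t_a$ of the Dehn twist, supported in an annular neighborhood of $a$, with the following property. For each simple closed curve $\gamma$ there is a $2$--chain $C$ of signed area zero, supported in $\gamma\cup\mathrm{supp}\,t_a$, with
\[\partial C=\gamma+\hat\imath(\gamma,a)\,a-t_a(\gamma).\]
Here $\hat\imath$ is the algebraic intersection number. Day constructs such twists about all simple closed geodesics, by an argument that does not involve the genus.

\begin{lemma}\label{le:twist}
If $t_a$ is a symmetric symplectic Dehn twist about a geodesic $a$, then $F_h(t_a)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N\cong S^1\times[-1,1]$ be an annulus with core $a$ whose interior contains the support of $t_a$. The group $H_1(\Sigma)$ is generated by smooth simple closed curves $\gamma$ that either miss $\mathcal N$ or cross it in one arc. Since
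\[c\,F_h(t_a^{-1})(\gamma)=\int_{\hat\gamma}\vartheta-\int_{\widehat{t_a(\gamma)}}\vartheta,\]
it suffices to show that $t_a$ preserves the total curvature of these curves. This is clear if $\gamma$ misses $\mathcal N$.

Otherwise, extend the field of $S^1$--directions on $\mathcal N$ to a section $V$ of $S$ over a regular neighborhood $U$ of $\mathcal N\cup\gamma$. Put $\lambda=V^*\vartheta$, so that $d\lambda=c\,\omega$. For an immersed closed curve $\gamma'$ in $U$,
\[\int_{\hat\gamma'}\vartheta=\int_{\gamma'}\lambda+2\pi\,\mathrm{wind}(\gamma'),\]
where the winding number is taken relative to $V$. The curve $a$ is a geodesic tangent to $V$, so $\int_a\lambda=0$. Relative to $\partial\mathcal N$, the map $t_a$ is isotopic to a shear $(x,y)\mapsto(x+f(y),y)$, which preserves $V$. So $\gamma$ and $t_a(\gamma)$ have equal winding numbers. Finally, $C$ lies in $U$, and Stokes's theorem gives
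\[\int_\gamma\lambda-\int_{t_a(\gamma)}\lambda=c\int_C\omega-\hat\imath(\gamma,a)\int_a\lambda=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:hyp}]
The subgroup $\ker F_h$ meets $\Symp_0$ in $\Ham$. It meets every component of $\Symp$, because $\Fl$ is surjective. By Moser's theorem $\Symp/\Symp_0=\Mod(\Sigma)$, so the projection $\ker F_h/\Ham\to\Mod(\Sigma)$ is an isomorphism. By Lemma~\ref{le:twist}, the chosen products all lie in $\ker F_h$. The map in the theorem is therefore the inverse of this isomorphism.
\end{proof}

It follows that Day's hyperbolic extended flux map is $F_h$.

\begin{remark}\label{re:genus2}
The remark on genus two in \cite[\S5.1]{day} evaluates the area difference map on a lift of a chain relation, obtains the total area, and identifies this number with the flux. With the basepoint placed as it is there, however, the lift is a nontrivial point-pushing map. On such a map the area difference map and the flux differ by the total area, as the last statement of Theorem~\ref{mt:compare} and Day's own Theorem~1 show. The flux itself is zero.
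\end{remark}

\end{document}
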